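\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RE}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title{Approximate Nearest Neighbor Searching in Fixed Dimension:\\ Lower Bounds and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ points in $\RE^d$ for fixed $d$, all known data structures for $(1+\eps)$-approximate Euclidean nearest-neighbor queries with storage near-linear in $n$ pay a factor of $(1/\eps)^{\Omega(d)}$ in storage or in query time. The lower bounds that explain this factor apply only to restricted kinds of data structures. We show that, under the Strong Exponential Time Hypothesis, no word-RAM data structure has preprocessing time $n^{O(1)}/\eps^{o(d)}$ and query time $n^{1-\Omega(1)}/\eps^{o(d)}$. This holds for the Euclidean metric, for every smooth scaling distance function, and for every smooth Bregman divergence. A similar bound holds for approximating the diameter and the bichromatic closest pair.

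We also prove an unconditional dichotomy, which applies to storage as well as to preprocessing time. Either the optimal exponent of $1/\eps$ for Euclidean queries is $\Theta(d)$, or it is at most $600$ in every dimension. The first alternative holds if and only if the Boolean partial-match problem suffers from the curse of dimensionality.
\end{abstract}

\section{Introduction} \label{s:intro}

Finding the nearest neighbor of a query point is one of the oldest problems in geometric retrieval. We are given $n$ points in $\RE^d$, called \emph{sites}, and we wish to organize them so that the site closest to a query point $q$ can be found quickly. The known exact solutions with fast queries use $n^{\Omega(d)}$ storage. One therefore usually settles for an \emph{$\eps$-approximate nearest neighbor} ($\eps$-ANN), which is a site whose distance from $q$ is at most $1+\eps$ times the minimum. For constant $d$ this makes the dependence on $n$ essentially optimal, and what remains is the dependence on $\eps$.

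That dependence has been studied for three decades. Arya \textit{et al.}~\cite{AMNSW} obtained linear storage and query time $O(\eps^{-d}\log n)$. Clarkson~\cite{Cla94} and Chan~\cite{Cha98} halved the exponent in the query time by using more storage. Har-Peled's approximate Voronoi diagram (AVD)~\cite{Har01} has logarithmic query time and storage about $n/\eps^d$, and Arya, da Fonseca, and Mount~\cite{AFM17a} lowered the storage to $O(n/\eps^{d/2})$. Abdelkader, Arya, da Fonseca, and Mount~\cite{AAFM} nearly matched this bound for smooth scaling distances and for a class of Bregman divergences. Related methods approximate the diameter in time about $n+1/\eps^{d/2}$ and the bichromatic closest pair in time about $n/\eps^{d/4}$~\cite{AFM17b,Cha18}. In all these bounds the exponent is a constant multiple of $d$. This is not true of every proximity problem. For Euclidean minimum spanning trees, Arya and Mount~\cite{ArM16} made the exponent independent of $d$.

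Much less is known from below. Arya, Malamatos, and Mount~\cite{AMM09} proved bounds with exponent $\Omega(d)$ for data structures in the AVD model, which subdivide space into boxes and store candidate sites with each box. For unrestricted algorithms there are conditional bounds, based on the Strong Exponential Time Hypothesis (SETH). Rubinstein~\cite{Rub18} showed that the approximate problem is hard in dimension $\Theta(\log n)$, but this says nothing about bounds that hide an arbitrary function of $d$. Williams~\cite{Wil18} showed that the \emph{exact} closest-pair and diameter problems need nearly quadratic time in dimension $(\log\log n)^{O(1)}$. Chen~\cite{Che20} lowered the dimension to $2^{O(\log^* n)}$, and Saha, Xu, and Ye~\cite{SXY26} recently reached every superconstant dimension. Hardness of the exact problem does not by itself force the exponent to grow with $d$. For that, the hard instances must remain hard at the coarse accuracy $\eps=n^{-O(1/d)}$. To our knowledge, no lower bound for general data structures has excluded logarithmic query time with storage and preprocessing time $n/\eps^{O(\sqrt d)}$.

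We ask whether the exponent must be linear in $d$, and we show that under SETH it must. The result covers both families of distance functions considered in~\cite{AAFM}. We write $f_p(q)$ for the distance from the query $q$ to the site $p$.

\begin{description}
\item[Smooth Scaling Distances:] Let $K$ be a convex body with the origin in its interior, let $g(y)=\inf\{r>0: y/r\in K\}$, and let $f_p(q)=g(q-p)$. For $0<\alpha\le1$, we call $f$ \emph{$\alpha$-smooth} if there is a constant $H$ such that
\begin{equation}\label{e:smooth}
 g(y+v)+g(y-v)~\le~2+H\|v\|^{1+\alpha}\qquad\text{for all } y\in\partial K,\ v\in\RE^d.
\end{equation}
The Euclidean and Mahalanobis distances are $1$-smooth, as are all the scaling distances treated in~\cite{AAFM} (see Section~\ref{s:def-scaling}). For $1<k<\infty$, the Minkowski distance $\ell_k$ is $\min(1,k-1)$-smooth.

\item[Bregman Divergences:] Let $F$ be strictly convex and twice continuously differentiable on an open convex set $\XX\subseteq\RE^d$, and let $f_p(q)=F(q)-F(p)-\ang{\nabla F(p),q-p}$. Examples are the Kullback-Leibler divergence and the Itakura-Saito distance. For this family we set $\alpha=1$.
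\end{description}

We call a distance function \emph{$\alpha$-regular} if it belongs to one of these families and $g$ (or $F$ and $\nabla F$) can be evaluated to $t$ bits of accuracy in $\poly(t)$ time on compact subsets of its domain. The notation $\tO$ suppresses logarithmic factors.

\begin{theorem}[Lower Bound for ANN Queries] \label{thm:ann}
Assume SETH. For all $\sigma\ge1$ and $0<\delta<1$ there is a constant $c>0$ such that, for every $d\ge1/c$ and every $\alpha$-regular distance function on $\RE^d$, no data structure answers $\eps$-ANN queries with
\[
 \text{Preprocessing time: } \tO\left(\frac{n^{\sigma}}{\eps^{c\alpha d}}\right)
 \quad\text{and}\quad
 \text{Query time: } \tO\left(\frac{n^{1-\delta}}{\eps^{c\alpha d}}\right).
\]
\end{theorem}

The distance function is fixed in advance and is the same for all sites. Some smoothness is needed, since in fixed dimension exact $\ell_1$ and $\ell_\infty$ queries can be answered with near-linear preprocessing and polylogarithmic query time by orthogonal range searching. The same construction applies to offline problems.

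\begin{theorem}[Diameter and Closest Pair] \label{thm:offline}
Assume SETH. For every $0<\delta<1$ there is a constant $c>0$ such that, for every $d\ge1/c$, neither the Euclidean diameter nor the Euclidean bichromatic closest pair of $n$ points in $\RE^d$ can be $(1+\eps)$-approximated in time $\tO(n^{2-\delta}/\eps^{cd})$.
\end{theorem}

Most work on ANN searching measures storage, and one may also ask whether a hypothesis is needed at all. Our last theorem addresses both points. In the \emph{partial-match} problem, stated in terms of orthogonality, we preprocess a set of $n$ vectors in $\{0,1\}^m$. A query $a\in\{0,1\}^m$ asks for a stored vector $b$ with $\ang{a,b}=0$, if there is one. Let \emph{cost} mean either storage or preprocessing time, with the same choice made throughout. We define two exponents.
\begin{itemize}
\item $\kappa$ is the infimum of the $\lambda>0$ for which partial match can be solved with cost $O(n2^{\lambda m})$ and query time $O(2^{\lambda m})$.
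\item $\beta(f)$ is the infimum of the $\lambda>0$ for which $\eps$-ANN queries under $f$ can be answered with cost $\tO(n/\eps^{\lambda})$ and query time $\tO(1/\eps^{\lambda})$.
\end{itemize}
The statement $\kappa>0$ is a weak form of the curse of dimensionality long conjectured for partial match~\cite{BOR99,Pat11}. Write $\ell_2^d$ for the Euclidean distance in $\RE^d$, and note that $\beta(\ell_2^d)\le d$ by~\cite{AMNSW}.

\begin{theorem}[Dichotomy] \label{thm:dichotomy}
For either meaning of cost:
\begin{enumerate}
\item[$(i)$] If $\kappa>0$, there is a constant $c>0$ such that $\beta(f)\ge c\alpha d$ for every $d\ge1/c$ and every $\alpha$-regular distance function $f$ on $\RE^d$. In particular, $\beta(\ell_2^d)=\Theta(d)$.
\item[$(ii)$] If $\kappa=0$, then $\beta(\ell_2^d)\le600$ for every $d$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:dichotomy} uses no hypothesis. It shows that no intermediate growth rate, such as $\sqrt d$ or $d/\log d$, can be the truth. Any Euclidean data structure with exponent $o(d)$ can be converted into one whose exponent is an absolute constant. Conversely, a lower bound above $600$ in a single dimension would imply a linear lower bound in all large dimensions.

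Our results determine the order of growth of the exponent, but not its leading coefficient. The constant $c$ depends on the quantitative strength of the hypothesis. Also, the lower bound on storage rests on the assumption $\kappa>0$ for storage, which we do not derive from SETH.

\subsection{Methods}

To reduce partial match to ANN searching, we cut each $m$-bit vector into $\Theta(d)$ blocks and replace each block by one integer of $O(m/d)$ bits. We do this so that a sum of $T$ products of these integers reveals whether the $T$ corresponding pairs of blocks are orthogonal. Here $T$ is a large constant. Each stored vector is replicated once for every way of guessing the values of these sums. A guess is much shorter than the blocks it describes, so the replication is mild. A sum of squares checks all the guesses at once, and it can be written as an inner product in dimension less than $d$. Finally, a smooth distance function is almost linear on a small ball far from the site, so ANN queries can minimize such inner products. Smoothness, which is what makes the convexification method of~\cite{AAFM} work, is thus also a source of hardness.

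The delicate point is that the integers may be longer than the blocks by only a constant factor. We achieve this with number fields of small discriminant. The same fields let us go in the opposite direction, replacing one inner product of long integers by many inner products over a ring of constant size. This direction gives Theorem~\ref{thm:dichotomy}(ii).

Several ingredients come from earlier work. Chinese remaindering, guessing the sum, and squaring were used by Williams~\cite{Wil18} and Chen~\cite{Che20}. Guessing partial sums over blocks comes from the distributed PCP reductions of~\cite{ARW17,Rub18}. The idea of using class field towers to reduce the dimension of orthogonality problems is due to Saha, Xu, and Ye~\cite{SXY26}, and Lemma~\ref{l:pack} plays the role of their construction; we prove it in the form we need. Our encodings are number-field analogues of those of~\cite{CC88,CCXY18} and are related to the codes of~\cite{Len86,Gur03}. The last step of Lemma~\ref{l:grid} follows the reductions to orthogonal vectors of Chen and Williams~\cite{ChW19}. Our contributions are the inverse proportionality between precision and dimension, its transfer to all regular distance functions, and the converse reduction with a dimension-independent exponent.

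Section~\ref{s:prelim} fixes the model and relates ANN queries to inner products. Section~\ref{s:encode} constructs the encodings. Section~\ref{s:lower} proves Theorems~\ref{thm:ann} and~\ref{thm:offline}, and Section~\ref{s:dichotomy} proves Theorem~\ref{thm:dichotomy}. Technical arguments are collected in Section~\ref{s:deferred}.

\section{Preliminaries} \label{s:prelim}

\subsection{Definitions and Notation}

We work in the word RAM. Coordinates of sites and queries are fixed-point numbers of $\omega$ bits, words have $\Theta(\omega+\log(n/\eps))$ bits, and $\tO$ hides factors polynomial in the word length. Hidden constants may depend arbitrarily on $d$ and on the distance function. Algorithms may be randomized, provided that each answer is correct with probability at least $2/3$. Logarithms are base $2$, $\|\cdot\|$ is the Euclidean norm, and $\ZZ_M$ is the ring of integers modulo $M$.

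SETH asserts that for every $\delta>0$ there is a $k$ such that $k$-SAT on $N$ variables cannot be solved in randomized time $O(2^{(1-\delta)N})$. We use it only through the following known consequence.

\begin{lemma}[Orthogonal Vectors \cite{IPZ01,Wil05}] \label{l:ov}
Assume SETH. For every $\delta>0$ there is an integer $C\ge1$ such that no randomized algorithm decides in time $O(n^{2-\delta})$ whether two sets $\mathcal A,\mathcal B$ of $n$ vectors in $\{0,1\}^m$, where $m=\lceil C\log n\rceil$, contain $a\in\mathcal A$ and $b\in\mathcal B$ with $\ang{a,b}=0$.
\end{lemma}

\subsection{Inner Products and Nearest Neighbors}

The next lemma is the only place where the geometry of a general distance function enters. Note that the exponent relating $\eps$ to $W$ does not depend on $d$.

\begin{lemma}[Realizing Inner Products] \label{l:realize}
Let $f$ be an $\alpha$-regular distance function on $\RE^d$, and let $W\ge2$. There is an $\eps>0$ with $1/\eps=O(W^{4/\alpha})$, and there are maps $X\mapsto q(X)$ and $Y\mapsto p(Y)$ on the integer vectors of $[-W,W]^{d-1}$, with the following properties.
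\begin{enumerate}
\item[$(i)$] The maps are computable in $\poly(\log W)$ time and produce points with $O(\log W)$-bit coordinates.
\item[$(ii)$] For any set $\mathcal Y$ of such vectors, if $Y\in\mathcal Y$ and $p(Y)$ is an $\eps$-ANN of $q(X)$ among the sites $p(\mathcal Y)$, then $Y$ minimizes $\ang{X,Y}$ over $\mathcal Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $W$ is a power of two. In Sections~\ref{s:def-scaling} and~\ref{s:def-bregman} we construct maps satisfying~(i), a number $\eta>0$ with $1/\eta=O(W^{4/\alpha})$, a constant $B$, and a function $e$ such that, for all $X$ and $Y$,
\begin{equation}\label{e:realize}
 \big|f_{p(Y)}(q(X))-e(X)-\eta\ang{X,Y}\big|~\le~\eta/8
 \qquad\text{and}\qquad f_{p(Y)}(q(X))~\le~B.
\end{equation}
Set $\eps=\eta/(2B)$. The inner products are integers, so a site that does not minimize $\ang{X,Y}$ is farther from $q(X)$ than a minimizing site by at least $3\eta/4>\eps B$. It is therefore not an $\eps$-ANN.
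\end{proof}

\section{Encoding Inner Products} \label{s:encode}

Fix an integer $T\ge2$. A \emph{$T$-encoding} of a finite commutative ring $R$ in a finite commutative ring $R'$ is a pair of maps $\phi:R\to R'$ and $\psi:R'\to R$ such that
\[
 \psi\Big(\sum_{j=1}^T\phi(x_j)\phi(y_j)\Big)~=~\sum_{j=1}^Tx_jy_j
 \qquad\text{for all } x_1,\dots,x_T,y_1,\dots,y_T\in R.
\]
Neither map has to be a homomorphism. We write $R\to R'$ when such a pair exists. Encodings can be composed, and they can be applied coordinatewise to products of rings. Padding with zero gives $R\to R\times R''$. We also use two elementary encodings.
\begin{description}
\item[Lifting:] If $M'\ge TM^2$, then $\ZZ_M\to\ZZ_{M'}$. Indeed, represent residues by integers in $[0,M)$. A sum of $T$ products is then less than $M'$, so it can be recovered from its residue.
\item[Chinese Remaindering:] For distinct primes $p_1,\dots,p_h$, the rings $\ZZ_{p_1\cdots p_h}$ and $\prod_i\ZZ_{p_i}$ are isomorphic, so each is encoded in the other.
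\end{description}

\subsection{A Short Example}

Suppose that we want to pack $w$ residues modulo a constant $M_0$ into one number. Lift the $i$th residue to its own prime $p_i\ge TM_0^2$ and apply Chinese remaindering. This gives $\ZZ_{M_0}^w\to\ZZ_M$ with $\log M=\Theta(w\log w)$, which is essentially the encoding in~\cite{Wil18}. The factor $\log w$ arises because $\ZZ$ has few small primes. It is fatal for us, since a guess for one sum would be longer than the $T$ blocks it describes unless $T$, and hence the dimension, grew with $w$. The remedy is to replace $\ZZ$ by a ring with many prime ideals of norm $2$.

\subsection{Encodings from Number Fields}

The following is a standard consequence of the Golod-Shafarevich theorem. We recall its derivation in Section~\ref{s:def-fields}.

\begin{lemma} \label{l:tower}
There is an absolute constant $\Delta\ge1$ such that, for every power of two $r\ge2$, there is a totally real number field of degree $r$ and discriminant $\Delta^r$ in which the prime $2$ splits completely.
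\end{lemma}

From now on let $\tau=\lceil\log(4T\Delta^2)\rceil$. Thus $2^\tau>T$ and $\tau=O(\log T)$. The next lemma converts in both directions between many short numbers and one long number. Each direction only triples the number of bits.

\begin{lemma} \label{l:small}
For every power of two $r\ge2$, we have $\ZZ_{2^\tau}^{\,r}\to\ZZ_{2^{3\tau r}}$ and $\ZZ_{2^{\tau r}}\to\ZZ_{2^{3\tau}}^{\,r}$.
\end{lemma}

\begin{proof}
Let $\OO$ be the ring of integers of the field of degree $r$ from Lemma~\ref{l:tower}, and let $\mathfrak p$ be a prime ideal above $2$. Since $2$ splits completely, $\OO/2^s\OO\cong\ZZ_{2^s}^{\,r}$ and $\OO/\mathfrak p^s\cong\ZZ_{2^s}$ for all $s\ge1$. So it suffices to show that $\OO/I\to\OO/J$ for any ideals $I$ and $J$ with norms $\Nm(I)=2^{\tau r}$ and $\Nm(J)=2^{3\tau r}$.

Regard field elements as vectors in $\RE^r$ by means of the $r$ real embeddings. Multiplication is then coordinatewise, and the norm $\Nm(\xi)$ is the product of the coordinates of $\xi$. By the inequality of arithmetic and geometric means,
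\begin{equation}\label{e:amgm}
 |\Nm(\xi)|^{1/r}~\le~\|\xi\|_1/r~\le~\|\xi\|/\sqrt r .
\end{equation}
Recall also that a nonzero element $\xi$ of a fractional ideal $\mathfrak a$ satisfies $|\Nm(\xi)|\ge\Nm(\mathfrak a)$.

We first find short representatives modulo $I$, by a standard argument. The ideal $I$ is a lattice in $\RE^r$. Its dual lattice is the fractional ideal $(I\mathfrak d)^{-1}$, where $\mathfrak d$ is the different, and this ideal has norm $(2^\tau\Delta)^{-r}$. By~\eqref{e:amgm}, every nonzero dual vector has length at least $\sqrt r/(2^\tau\Delta)$. Banaszczyk's transference theorem~\cite{Ban93} implies that the covering radius of a lattice in $\RE^r$, multiplied by the length of a shortest nonzero dual vector, is at most $r$. Hence each class $x\in\OO/I$ has a representative $\widehat x\in\OO$ with $\|\widehat x\|\le\sqrt r\,2^\tau\Delta$. Define $\phi(x)=\widehat x\bmod J$.

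Let $\xi$ and $\xi'$ be two sums of the form $\sum_{j=1}^T\widehat x_j\widehat y_j$. By the Cauchy-Schwarz inequality, each has $\ell_1$ norm at most $Tr4^\tau\Delta^2$. By~\eqref{e:amgm},
\[
 |\Nm(\xi-\xi')|^{1/r}~\le~2T\Delta^24^\tau~<~2^{3\tau}~=~\Nm(J)^{1/r}.
\]
Thus $\xi\equiv\xi'\pmod J$ forces $\xi=\xi'$. It follows that the residue of such a sum modulo $J$ determines its residue modulo $I$, which is $\sum_jx_jy_j$. This defines $\psi$ on all residues that arise, and we extend it arbitrarily.
\end{proof}

\subsection{Packing and Unpacking}

We do not need to construct the number fields. A map $\phi:R\to R'$ belongs to an encoding exactly when equal encoded sums imply equal original sums, and this can be tested in time $|R|^{O(T)}$ when $|R'|=|R|^3$. So the encodings of Lemma~\ref{l:small} can be found by exhaustive search in time $|R|^{O(|R|+T)}$. We apply this to very small rings and extend the result by Chinese remaindering. In the next two lemmas $T$ is fixed. Both encodings are described by tables of polynomial size, from which $\phi$ and $\psi$ can be evaluated in polynomial time (in $w$ and $t$, respectively).

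\begin{lemma}[Packing] \label{l:pack}
For all sufficiently large $w$, one can compute in time $2^{o(w)}$ an integer $M\le2^{40\tau w}$ and an encoding $\ZZ_{2^\tau}^{\,w}\to\ZZ_M$.
\end{lemma}

\begin{proof}
Let $r$ be the power of two with $w^{1/4}<2^{\tau r}\le w^{1/2}$, and let $h=\lceil w/r\rceil$. By the prime number theorem, there are $h$ distinct primes $p_1,\dots,p_h$ in $[w^4,2w^4]$. Let $M$ be their product. Since $T(2^{3\tau r})^2\le Tw^3\le w^4$, padding, Lemma~\ref{l:small}, lifting, and Chinese remaindering give
\[
 \ZZ_{2^\tau}^{\,w}~\to~(\ZZ_{2^\tau}^{\,r})^h~\to~(\ZZ_{2^{3\tau r}})^h~\to~\textstyle\prod_i\ZZ_{p_i}~\to~\ZZ_M .
\]
We have $\log M\le(2w/r)\cdot5\log w\le40\tau w$. The exhaustive search involves a ring of size at most $\sqrt w$, so it takes time $2^{o(w)}$.
\end{proof}

\begin{lemma}[Unpacking] \label{l:unpack}
For all sufficiently large $t$, one can compute in time $2^{o(t)}$ an integer $w$ with $3\tau w\le288\,t$ and an encoding $\ZZ_{2^t}\to\ZZ_{2^{3\tau}}^{\,w}$.
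\end{lemma}

\begin{proof}
Given a large integer $M$, let $x=\lceil\log M\rceil^2$, and select distinct primes from $[x,2x]$ until their product first reaches $M^3$. The prime number theorem ensures that there are enough of them, and the product is at most $2xM^3\le M^4$. By lifting and Chinese remaindering, $\ZZ_M$ is encoded in a product of prime fields of size $\Theta(\log^2M)$ each. The number of bits grows by a factor of at most $4$.

Apply this step to $\ZZ_{2^t}$, and then again to each resulting factor. We obtain a product of prime fields $\ZZ_p$ with $p=\Theta(\log^2t)$ and at most $16t$ bits in total. For each factor, let $r$ be the power of two with $p^3\le2^{\tau r}<p^6$. Lifting and Lemma~\ref{l:small} give $\ZZ_p\to\ZZ_{2^{\tau r}}\to\ZZ_{2^{3\tau}}^{\,r}$, and the last ring has at most $p^{18}$ elements. The total number of bits is therefore at most $18\cdot16t=288t$. The exhaustive searches involve rings of size $\poly(\log t)$, so they take time $2^{o(t)}$.
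\end{proof}

\section{Lower Bounds for ANN Queries} \label{s:lower}

\subsection{From Partial Match to Inner Products}

We now show that orthogonality of $m$-bit vectors can be expressed in any sufficiently large fixed dimension $d$ using numbers of $O(m/d)$ bits.

\begin{lemma} \label{l:main}
For every $\gamma>0$ there is an $L\ge1$ such that the following holds for every $d\ge L$ and all sufficiently large $m$. One can assign to each $a\in\{0,1\}^m$ a vector $X(a)\in\ZZ^{d-3}$, and to each $b\in\{0,1\}^m$ a set $\mathcal Y(b)\subset\ZZ^{d-3}$ of at most $2^{\gamma m}$ vectors, so that:
\begin{enumerate}
\item[$(i)$] all coordinates have absolute value at most $W=2^{Lm/d}$;
\item[$(ii)$] $\ang{X(a),Y}\ge0$ for all $Y\in\mathcal Y(b)$, and equality holds for some $Y\in\mathcal Y(b)$ if and only if $\ang{a,b}=0$;
\item[$(iii)$] after $2^{o(m)}$ time spent on a table of size $\poly(m)$, we can compute $X(a)$ in time $\poly(m)$ and $\mathcal Y(b)$ in time $2^{\gamma m}\poly(m)$.
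\end{enumerate}
\end{lemma}

\begin{proof}
Since $\tau=O(\log T)$, we can choose $T$ with $100\tau/T\le\gamma$. Let $L=\max(1600\,\tau T,\,4(T+1)^2)$. For $d\ge L$, define
\[
 h~=~\left\lfloor\frac{d-3}{(T+1)^2}\right\rfloor~\ge~\frac{d}{2(T+1)^2}
 \qquad\text{and}\qquad w~=~\left\lceil\frac m{hT}\right\rceil .
\]
Let $(\phi,\psi)$ be the encoding $\ZZ_{2^\tau}^{\,w}\to\ZZ_M$ of Lemma~\ref{l:pack}. For large $m$,
\begin{equation}\label{e:size}
 TM^2~\le~T2^{80\tau w}~\le~2^{100\tau m/(hT)}.
\end{equation}

Pad $a$ and $b$ with zeros, and cut them into blocks $a_{ij},b_{ij}\in\{0,1\}^w$ for $1\le i\le h$ and $1\le j\le T$. View the blocks as elements of $\ZZ_{2^\tau}^{\,w}$, and let $x_{ij},y_{ij}\in[0,M)$ be the integers representing $\phi(a_{ij})$ and $\phi(b_{ij})$. Over the integers, every coordinate of $\sum_ja_{ij}b_{ij}$ lies between $0$ and $T<2^\tau$. So $\ang{a,b}=0$ if and only if this sum vanishes in $\ZZ_{2^\tau}^{\,w}$ for every $i$. By the definition of an encoding, this happens if and only if, for every $i$,
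\[
 \sum_{j=1}^Tx_{ij}y_{ij}~\in~V,
 \qquad\text{where}\quad V=\{v\in\ZZ: 0\le v<TM^2,\ \psi(v\bmod M)=0\}.
\]

For a guess $(v_1,\dots,v_h)\in V^h$, put $\bar x_i=(x_{i1},\dots,x_{iT},1)$ and $\bar y_i=(y_{i1},\dots,y_{iT},-v_i)$. Let $X(a)$ be the concatenation of the tensor squares $\bar x_i\otimes\bar x_i$, and let $Y$ be the concatenation of the tensor squares $\bar y_i\otimes\bar y_i$. These vectors have $h(T+1)^2\le d-3$ coordinates, and we pad them with zeros. Then
\[
 \ang{X(a),Y}~=~\sum_{i=1}^h\ang{\bar x_i,\bar y_i}^2~=~\sum_{i=1}^h\Big(\sum_{j=1}^Tx_{ij}y_{ij}-v_i\Big)^2 .
\]
Let $\mathcal Y(b)$ consist of the vectors $Y$ for all guesses. Property~(ii) is now immediate. By~\eqref{e:size}, the number of guesses is at most $(TM^2)^h\le2^{100\tau m/T}\le2^{\gamma m}$. Every coordinate has absolute value at most $(TM^2)^2\le2^{200\tau m/(hT)}$, and
\[
 \frac{200\tau}{hT}~\le~\frac{400\tau(T+1)^2}{Td}~\le~\frac{1600\,\tau T}d~\le~\frac Ld .
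\]
This proves~(i). Property~(iii) follows from Lemma~\ref{l:pack}, because $V$ can be listed by trying all $TM^2\le2^{\gamma m}$ values.
\end{proof}

Combining this with Lemma~\ref{l:realize} gives the reduction that we will use.

\begin{lemma} \label{l:reduction}
Let $\gamma$ and $L$ be as in Lemma~\ref{l:main}, let $d\ge L$, and let $f$ be an $\alpha$-regular distance function on $\RE^d$. For large $m$, partial match on $n$ vectors in $\{0,1\}^m$ reduces to $\eps$-ANN searching under $f$ on at most $n2^{\gamma m}$ sites with $O(m)$-bit coordinates, where
\[
 (1/\eps)^{\alpha d}~=~O(2^{4Lm}).
\]
The sites are computed in time $n2^{\gamma m}\poly(m)+2^{o(m)}$. Each query takes one ANN query and $\poly(m)$ additional time, and a vector is reported only if it is orthogonal to the query.
\end{lemma}

\begin{proof}
Pad the vectors of Lemma~\ref{l:main} to dimension $d-1$, and apply Lemma~\ref{l:realize} with $W=2^{Lm/d}$. For each stored $b$ and each $Y\in\mathcal Y(b)$, create the site $p(Y)$ and label it with $b$. (If sites coincide, keep any one.) Given $a$, find an $\eps$-ANN of $q(X(a))$, and report its label if that label is orthogonal to $a$. If some stored vector is orthogonal to $a$, then the minimum of $\ang{X(a),Y}$ is zero. By Lemma~\ref{l:realize} the returned site attains this minimum, so its label is orthogonal to $a$.
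\end{proof}

\subsection{Hardness of ANN Searching}

We now prove Theorem~\ref{thm:ann}. Given $\sigma$ and $\delta$, let $C$ be the constant of Lemma~\ref{l:ov} for $\delta/(8\sigma)$, and let $m=\lceil C\log n\rceil$. Set $\gamma=\delta/(8\sigma^2C)$, take $L$ from Lemma~\ref{l:main}, and set $c=\delta/(32\sigma CL)$. Any $d\ge1/c$ satisfies $d\ge L$. For the $\eps$ of Lemma~\ref{l:reduction}, these choices give
\[
 2^{\sigma\gamma m}=O\big(n^{\delta/(8\sigma)}\big)
 \qquad\text{and}\qquad
 (1/\eps)^{c\alpha d}=O\big(2^{4cLm}\big)=O\big(n^{\delta/(8\sigma)}\big).
\]

Suppose that a data structure with the stated bounds exists, and consider an instance $\mathcal A,\mathcal B$ of Lemma~\ref{l:ov}. Split $\mathcal B$ into $O(n/n_0)$ groups of at most $n_0=\lceil n^{1/(2\sigma)}\rceil$ vectors. Apply Lemma~\ref{l:reduction} to each group, which yields at most $N=n_02^{\gamma m}$ sites. Build the data structure on these sites and query it with every $a\in\mathcal A$. If an orthogonal pair exists, the query involving that pair detects one with probability at least $2/3$, and there are no false positives. The total time is
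\[
 \tO\left(\frac n{n_0}\cdot\frac{N^\sigma+nN^{1-\delta}}{\eps^{c\alpha d}}\right)
 ~=~\tO\Big(\big(n^{3/2}+n^{2-\delta/(2\sigma)}\big)\,n^{\delta/(4\sigma)}\Big)
 ~=~\tO\big(n^{2-\delta/(4\sigma)}\big),
\]
which also covers the time to compute the sites. This is $O(n^{2-\delta/(8\sigma)})$, contrary to Lemma~\ref{l:ov}. Theorem~\ref{thm:ann} follows.

\subsection{Hardness of Diameter and Closest Pair}

To prove Theorem~\ref{thm:offline}, let $C$ be the constant of Lemma~\ref{l:ov} for $\delta/4$. Apply Lemma~\ref{l:main} with $\gamma=\delta/(8C)$, and set $c=\delta/(8CL)$. The instance $\mathcal A,\mathcal B$ becomes $O(n^{1+\delta/8})$ vectors $X$ and $Y$, each of length at most $R=dW$. The minimum $\nu$ of $\ang{X,Y}$ is a nonnegative integer, and we must decide whether it is zero. Define points of $\RE^{d-1}$ by
\[
 \bar X=\big(X,\sqrt{R^2-\|X\|^2},\,0\big)\qquad\text{and}\qquad\bar Y=\big(Y,\,0,\sqrt{R^2-\|Y\|^2}\big).
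\]
They all have length $R$, and $\ang{\bar X,\bar Y}=\ang{X,Y}$.

The closest pair between the points $\bar X$ and the points $-\bar Y$ has squared distance $2R^2+2\nu$. Next consider the points $(\bar X,2R)$ and $(\bar Y,-2R)$ in $\RE^d$. Two points of the same kind are at distance at most $2R$, and two points of different kinds are at distance at least $4R$. The squared diameter is therefore $18R^2-2\nu$. In either problem, an approximation with a suitable $\eps=\Theta(1/R^2)$ distinguishes $\nu=0$ from $\nu\ge1$, even after the coordinates are rounded to $O(\log R)$ bits. We have $(1/\eps)^{cd}=O(2^{2cLm})=O(n^{\delta/4})$. An algorithm as in Theorem~\ref{thm:offline} would thus run in time $\tO(n^{(1+\delta/8)(2-\delta)+\delta/4})=\tO(n^{2-\delta/2})$, contrary to Lemma~\ref{l:ov}. Theorem~\ref{thm:offline} follows.

\section{A Dichotomy for the Exponent} \label{s:dichotomy}

\subsection{When Partial Match Is Hard}

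Suppose that $\kappa>0$. Tabulating all queries shows that $\kappa\le1$. Take $\gamma=\kappa/2$, let $L$ be as in Lemma~\ref{l:main}, and set $c=\kappa/(16L)$. Let $f$ be an $\alpha$-regular distance function in dimension $d\ge1/c$. If $\beta(f)<c\alpha d$, then Lemma~\ref{l:reduction} solves partial match with cost
\[
 n\,2^{\gamma m+4cLm}\poly(m)~=~n\,2^{3\kappa m/4}\poly(m)
\]
and query time $2^{\kappa m/4}\poly(m)$. This contradicts the definition of $\kappa$, and Theorem~\ref{thm:dichotomy}(i) follows.

\subsection{When Partial Match Is Easy}

For the converse we first solve the exact problem on a grid. We take $T=d$, so that a single guess describes an entire inner product. The length of this guess is governed by the constant $288$ of Lemma~\ref{l:unpack}, which does not depend on $T$. The dimension affects only the length of the Boolean vectors, and a constant factor in that length is harmless when $\kappa=0$.

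\begin{lemma} \label{l:grid}
Suppose that $\kappa=0$, and fix $d\ge2$. For sites and queries in $\{0,\dots,U-1\}^d$, exact Euclidean nearest-neighbor queries among $n$ sites can be answered with cost $\tO(nU^{577})$ and query time $\tO(U^3)$.
\end{lemma}

\begin{proof}
We may assume that $U$ is large. Let $T=d$ and $t=\lceil\log(dU^2)\rceil$, so that the inner product of two grid points is less than $2^t$. Write $R=\ZZ_{2^{3\tau}}$, and let $(\phi,\psi)$ be the encoding $\ZZ_{2^t}\to R^w$ of Lemma~\ref{l:unpack}. We regard the values of $\psi$ as integers in $[0,2^t)$. For a query $x$ and a site $y$, let
\[
 z(x,y)=\sum_{j=1}^d\phi(x_j)\phi(y_j)\in R^w,\qquad\text{so that}\qquad\psi(z(x,y))=\ang{x,y}.
\]

We use Boolean vectors indexed by the pairs $(i,u)$ with $1\le i\le w$ and $u\in R^d$. Their length is $m=w|R|^d=O(\log U)$. For a query $x$, a site $y$, and a guess $z\in R^w$, define vectors $a(x)$ and $b(y,z)$ by
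\begin{align*}
 a(x)_{i,u}=1&\iff u=(\phi(x_1)_i,\dots,\phi(x_d)_i),\\
 b(y,z)_{i,u}=1&\iff\textstyle\sum_ju_j\,\phi(y_j)_i\ne z_i .
\end{align*}
The inner product of these vectors counts the indices $i$ at which $z$ and $z(x,y)$ differ. So they are orthogonal if and only if $z=z(x,y)$. Give $b(y,z)$ the \emph{key} $\|y\|^2-2\psi(z)$. Whenever $b(y,z)$ is orthogonal to $a(x)$, its key equals $\|x-y\|^2-\|x\|^2$.

There are at most $n2^{288t}=O(nU^{576})$ vectors $b(y,z)$, and there are $O(U^2)$ possible keys. For each key, build a partial-match structure on the vectors having that key, and label each vector with a site that produced it. Since $\kappa=0$ and $m=O(\log U)$, we may use structures whose exponent $\lambda$ satisfies $2^{\lambda m}\le U$. The total cost is $\tO(nU^{577})$.

To answer a query $x$, present $a(x)$ to every structure and return the closest of the reported sites. This takes time $\tO(U^3)$. If $y$ is a nearest neighbor of $x$, then $b(y,z(x,y))$ is orthogonal to $a(x)$. With probability at least $2/3$, the structure containing this vector reports an orthogonal vector with the same key. The label of that vector is at the same distance from $x$ as $y$.
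\end{proof}

It remains to remove the grid. (The case $d=1$ is binary search.) Because coordinates have $\omega$ bits, there is a set of $O(\omega)$ powers of two such that every nonzero distance lies in $(r/2,r]$ for one of them. For each such $r$, subdivide space into cubes of side length $r$. The \emph{block} of a cube is the union of the $3^d$ cubes that touch it, including itself. For every block that contains a site, choose a grid of $U^d$ points, with $U=O(1/\eps)$, so that each point of the block is within distance $\eps r/8$ of a grid point. Round the sites of the block to this grid and apply Lemma~\ref{l:grid}. The blocks are kept in a search tree. A site lies in $O(1)$ blocks for each $r$, so the total cost is $\tO(n/\eps^{577})$.

Given $q$, first check whether it is a site. If not, then for each $r$ round $q$ within the block of its cube and query the corresponding structure. Return the closest site found. This takes time $\tO(1/\eps^3)$. To see that the answer is correct, let $\rho$ be the nearest-neighbor distance, and consider the $r$ with $r/2<\rho\le r$. The nearest neighbor lies in the block, and rounding changes each distance by at most $\eps r/4$. The site found at this scale is therefore within distance $\rho+\eps r/2\le(1+\eps)\rho$ of $q$. Hence $\beta(\ell_2^d)\le577$, and Theorem~\ref{thm:dichotomy}(ii) follows.

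\section{Deferred Technical Details} \label{s:deferred}

\subsection{On Number Fields} \label{s:def-fields}

We derive Lemma~\ref{l:tower} from the following form of the Golod-Shafarevich theorem~\cite{GoS64}; see~\cite{Mai96,TsV02} for towers with prescribed splitting.

\begin{description}
\item[Class Field Towers:] Let $E$ be a number field, and let $\Sigma$ be a finite set of places of $E$ that includes all the archimedean places. Let $G$ be the Galois group of the maximal unramified $2$-extension of $E$ in which every place of $\Sigma$ splits completely. If the minimum number of generators of $G$ is at least $2+2\sqrt{|\Sigma|+1}$, then $G$ is infinite.
\end{description}

Choose twelve distinct primes $p_1,\dots,p_{12}$ congruent to $1$ modulo $8$. Let $\Delta=\sqrt{p_1\cdots p_{12}}$ and $E=\QQ(\Delta)$. This field has discriminant $\Delta^2$, and $2$ splits in it. Let $\Sigma$ consist of the two real places and the two places above $2$. By genus theory, $\QQ(\sqrt{p_1},\dots,\sqrt{p_{12}})$ is unramified over $E$, with Galois group $\ZZ_2^{11}$. It is totally real, and $2$ splits completely in it because $2$ splits in each $\QQ(\sqrt{p_i})$. So $G$ needs at least $11>2+2\sqrt5$ generators, and it is infinite.

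An infinite pro-$2$ group has an open subgroup of index $2^j$ for every $j\ge0$. The fixed field of such a subgroup has degree $r=2^{j+1}$ over $\QQ$. It is totally real, and $2$ splits completely in it. Since it is unramified over $E$, its discriminant is $(\Delta^2)^{r/2}=\Delta^r$. This proves Lemma~\ref{l:tower}.

\subsection{On Scaling Distances} \label{s:def-scaling}

The function $g$ is convex, positively homogeneous, and Lipschitz, and there is a constant $\rho_0>0$ with $g(y)\ge2\rho_0\|y\|$ for all $y$.

We first check that the smoothness assumption of~\cite{AAFM} implies~\eqref{e:smooth} with $\alpha=1$. That assumption says that each $y\in\partial K$ lies on a ball of fixed radius contained in $K$. If $u$ is parallel to the tangent hyperplane at $y$, then $y+u$ is within distance $O(\|u\|^2)$ of this ball, so $g(y+u)\le1+O(\|u\|^2)$. Write $v=\lambda y+u$ with $u$ parallel to the tangent hyperplane. Since the origin is interior to $K$, both $|\lambda|$ and $\|u\|$ are $O(\|v\|)$. For small $v$,
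\[
 g(y\pm v)~=~(1\pm\lambda)\,g\big(y\pm u/(1\pm\lambda)\big)~\le~1\pm\lambda+O(\|v\|^2),
\]
and we add the two inequalities. For larger $v$, \eqref{e:smooth} follows from the Lipschitz property.

We now establish~\eqref{e:realize} for an $\alpha$-smooth scaling distance. Fix a power of two $\rho\le\rho_0/\sqrt d$. Given $Y$, let $u=\rho Y/W$, so that $\|u\|\le\rho_0$. Consider the convex function
\[
 G(s)~=~g(s,1)-\ang{u,s},\qquad s\in\RE^{d-1}.
\]
Since $G(s)\ge\rho_0\|s\|$ and $G(0)=g(0,1)$, its minimum is attained in a ball of constant radius. For a tolerance $\zeta>0$, the ellipsoid method~\cite{GLS} finds a point $s$ in this ball with $G(s)\le\min G+\zeta$ in time $\poly(\log(W/\zeta))$. Let $\mu=g(s,1)$, which is $\Theta(1)$, and let $y=(s,1)/\mu\in\partial K$. For every $v\in\RE^{d-1}$, homogeneity gives
\[
 g(y+(v,0))~=~\frac{G(s+\mu v)+\ang{u,s}}{\mu}+\ang{u,v}~\ge~1+\ang{u,v}-\frac\zeta\mu .
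\]
Applying this inequality to $-v$ and using~\eqref{e:smooth}, we also obtain
\[
 g(y+(v,0))~\le~1+\ang{u,v}+\frac\zeta\mu+H\|v\|^{1+\alpha}.
\]

Let $p(Y)$ be $-y$, rounded to within distance $\zeta$. Let $q(X)=(\theta X/W,0)$ for a power of two $\theta\le1$, and let $\eta=\rho\theta/W^2$. The last two inequalities, with $v=\theta X/W$, give
\[
 \big|f_{p(Y)}(q(X))-1-\eta\ang{X,Y}\big|~=~O(\zeta+\theta^{1+\alpha}).
\]
Choose $\theta=\Theta(W^{-2/\alpha})$ and then $\zeta=\Theta(\eta)$, each with a sufficiently small constant, so that this error is at most $\eta/8$. Then $1/\eta=O(W^{2+2/\alpha})=O(W^{4/\alpha})$, and all the distances are $O(1)$. Thus~\eqref{e:realize} holds with $e(X)=1$.

\subsection{On Bregman Divergences} \label{s:def-bregman}

Since $F$ is strictly convex, $\nabla F$ is injective, and so its image is open by invariance of domain. By Sard's theorem, $\nabla^2F$ is nonsingular at some point, and hence at some point $p_0\in\XX$ with dyadic coordinates. Fix a dyadic point $q_0\in\XX$ whose last coordinate differs from that of $p_0$. Define $\Phi:\XX\to\RE^d$ by
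\[
 \Phi(p)~=~\big(\partial_1F(p),\dots,\partial_{d-1}F(p),\,f_p(q_0)\big).
\]
By the definition of the divergence, whenever $q=q_0+(v,0)$ lies in $\XX$,
\begin{equation}\label{e:breg}
 f_p(q)~=~F(q)-F(q_0)+\ang{\Phi(p),(-v,1)}.
\end{equation}

The gradient of $p\mapsto f_p(q_0)$ is $\nabla^2F(p)(p-q_0)$. So the Jacobian of $\Phi$ at $p_0$ is $A\,\nabla^2F(p_0)$, where the rows of $A$ are the first $d-1$ unit vectors and $p_0-q_0$. This product is nonsingular. Let $J$ be a fixed, sufficiently accurate rational approximation to it. As in the proof of the inverse function theorem, there is a closed ball in $\XX$ around $p_0$ with the following property. For every $z$ sufficiently close to $\Phi(p_0)$, the map $p\mapsto p-J^{-1}(\Phi(p)-z)$ sends the ball into its interior and contracts distances by a factor of at least $2$. Iterating this map in finite precision, we find in time $\poly(\log(1/\zeta))$ a point $p$ of the ball with $O(\log(1/\zeta))$-bit coordinates and $\|\Phi(p)-z\|\le\zeta$.

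Let $\rho$ be a sufficiently small constant power of two, and let $\eta=\rho^2/W^2$. Let $q(X)=q_0+(\rho X/W,0)$, and let $p(Y)$ be the point computed for $z=\Phi(p_0)-(\rho Y/W,0)$. By~\eqref{e:breg},
\[
 \big|f_{p(Y)}(q(X))-f_{p_0}(q(X))-\eta\ang{X,Y}\big|~=~O(\zeta).
\]
A suitable $\zeta=\Theta(\eta)$ makes this error at most $\eta/8$. The sites and queries lie in a fixed compact subset of $\XX$, so all the distances are $O(1)$. Thus~\eqref{e:realize} holds with $e(X)=f_{p_0}(q(X))$, and the proof of Lemma~\ref{l:realize} is complete.

\begin{thebibliography}{99}\small

\bibitem{ARW17} A.~Abboud, A.~Rubinstein, and R.~Williams. Distributed PCP theorems for hardness of approximation in P. In \emph{Proc.\ FOCS}, 2017.

\bibitem{AAFM} A.~Abdelkader, S.~Arya, G.~D. da Fonseca, and D.~M. Mount. Approximate nearest neighbor searching with non-Euclidean and weighted distances. In \emph{Proc.\ SODA}, 2019. Full version: arXiv:2306.15621.

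\bibitem{AFM17a} S.~Arya, G.~D. da Fonseca, and D.~M. Mount. Optimal approximate polytope membership. In \emph{Proc.\ SODA}, 2017.

\bibitem{AFM17b} S.~Arya, G.~D. da Fonseca, and D.~M. Mount. Near-optimal $\eps$-kernel construction and related problems. In \emph{Proc.\ SoCG}, 2017.

\bibitem{AMM09} S.~Arya, T.~Malamatos, and D.~M. Mount. Space-time tradeoffs for approximate nearest neighbor searching. \emph{J.\ ACM}, 57, 2009.

\bibitem{ArM16} S.~Arya and D.~M. Mount. A fast and simple algorithm for computing approximate Euclidean minimum spanning trees. In \emph{Proc.\ SODA}, 2016.

\bibitem{AMNSW} S.~Arya, D.~M. Mount, N.~S. Netanyahu, R.~Silverman, and A.~Y. Wu. An optimal algorithm for approximate nearest neighbor searching in fixed dimensions. \emph{J.\ ACM}, 45, 1998.

\bibitem{Ban93} W.~Banaszczyk. New bounds in some transference theorems in the geometry of numbers. \emph{Math.\ Ann.}, 296, 1993.

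\bibitem{BOR99} A.~Borodin, R.~Ostrovsky, and Y.~Rabani. Lower bounds for high dimensional nearest neighbor search and related problems. In \emph{Proc.\ STOC}, 1999.

\bibitem{CCXY18} I.~Cascudo, R.~Cramer, C.~Xing, and C.~Yuan. Amortized complexity of information-theoretically secure MPC revisited. In \emph{Proc.\ CRYPTO}, 2018.

\bibitem{Cha98} T.~M. Chan. Approximate nearest neighbor queries revisited. \emph{Discrete Comput.\ Geom.}, 20, 1998.

\bibitem{Cha18} T.~M. Chan. Applications of Chebyshev polynomials to low-dimensional computational geometry. \emph{J.\ Comput.\ Geom.}, 9, 2018.

\bibitem{Che20} L.~Chen. On the hardness of approximate and exact (bichromatic) maximum inner product. \emph{Theory Comput.}, 16, 2020.

\bibitem{ChW19} L.~Chen and R.~Williams. An equivalence class for orthogonal vectors. In \emph{Proc.\ SODA}, 2019.

\bibitem{CC88} D.~V. Chudnovsky and G.~V. Chudnovsky. Algebraic complexities and algebraic curves over finite fields. \emph{J.\ Complexity}, 4, 1988.

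\bibitem{Cla94} K.~L. Clarkson. An algorithm for approximate closest-point queries. In \emph{Proc.\ SoCG}, 1994.

\bibitem{GoS64} E.~S. Golod and I.~R. Shafarevich. On the class field tower. \emph{Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.}, 28, 1964.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{Gur03} V.~Guruswami. Constructions of codes from number fields. \emph{IEEE Trans.\ Inform.\ Theory}, 49, 2003.

\bibitem{Har01} S.~Har-Peled. A replacement for Voronoi diagrams of near linear size. In \emph{Proc.\ FOCS}, 2001.

\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J.\ Comput.\ System Sci.}, 63, 2001.

\bibitem{Len86} H.~W. Lenstra, Jr. Codes from algebraic number fields. In \emph{Mathematics and Computer Science II}, North-Holland, 1986.

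\bibitem{Mai96} C.~Maire. Finitude de tours et $p$-tours $T$-ramifi\'ees mod\'er\'ees, $S$-d\'ecompos\'ees. \emph{J.\ Th\'eor.\ Nombres Bordeaux}, 8, 1996.

\bibitem{Pat11} M.~P\u{a}tra\c{s}cu. Unifying the landscape of cell-probe lower bounds. \emph{SIAM J.\ Comput.}, 40, 2011.

\bibitem{Rub18} A.~Rubinstein. Hardness of approximate nearest neighbor search. In \emph{Proc.\ STOC}, 2018.

\bibitem{SXY26} B.~Saha, Y.~Xu, and C.~Ye. Furthest pair requires quadratic time in superconstant dimension under SETH. Preprint, 2026. (Cited from memory for attribution; no proof here depends on it.)

\bibitem{TsV02} M.~A. Tsfasman and S.~G. Vl\u{a}du\c{t}. Infinite global fields and the generalized Brauer-Siegel theorem. \emph{Moscow Math.\ J.}, 2, 2002.

\bibitem{Wil05} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoret.\ Comput.\ Sci.}, 348, 2005.

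\bibitem{Wil18} R.~Williams. On the difference between closest, furthest, and orthogonal pairs: Nearly-linear vs barely-subquadratic complexity. In \emph{Proc.\ SODA}, 2018.

\end{thebibliography}

\end{document}
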